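\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{Induced Path Partitions of Phylogenetic Networks\\ via Graph Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forest-based networks model evolutionary histories in which separate lineages
exchange genetic material. They are the networks whose vertices can be
partitioned into induced paths that end at leaves. Lafond and Moulton showed
that such networks are hard to recognize. Their main theorem states that
partitioning a connected binary directed acyclic graph with three roots and
three leaves into three induced paths is NP-complete, and that it cannot be
done in subexponential time under the Exponential Time Hypothesis.

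We give a shorter proof of this theorem, in which the three paths act as the
three colours of a graph colouring. The reduction uses one kind of gadget and
needs no case analysis. With $k$ colours, the same construction handles any
fixed number $k\ge 3$ of paths.
\end{abstract}

\section{Introduction}

When species hybridize or exchange genes, their history is better described by
a directed acyclic graph (DAG) than by a tree, and many classes of such
\emph{networks} are now in use \cite{kong}. The \emph{tree-based} networks of
Francis and Steel \cite{fs} arise by adding arcs to one tree. The
\emph{forest-based} networks of Huber, Moulton and Scholz \cite{hms} arise by
adding arcs between different trees of a forest.

Both classes can be described by paths. A binary phylogenetic network is
tree-based exactly when its vertices can be partitioned into paths that end at
leaves, and this can be tested by bipartite matching \cite{fss}. It is
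forest-based exactly when these paths can be chosen to be induced \cite{hms}.
Partitions of DAGs into $k$ induced paths were also studied by Fernau et
al.~\cite{fernau}, who proved $W[1]$-hardness in $k$ and asked whether the
problem is polynomial for each fixed $k$.

Lafond and Moulton \cite{lm} settled this question, together with the
complexity of recognizing forest-based networks, by proving that the problem is
NP-complete already for three paths in a binary DAG. They reduce from
\textsc{Monotone NAE-3-SAT}. Two paths run through a chain of variable gadgets
and record a truth assignment. A third path then joins them in a chain of
15-vertex clause gadgets, each of which is checked to realize all six
permutations of the paths.

In this paper, we prove the same theorem, including its lower bound under the
Exponential Time Hypothesis (ETH), by a direct reduction from
\textsc{3-Colouring}. Two features keep the proof short. First, our DAG
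consists of layers of three vertices, so that each path of a solution must
visit every layer. Second, the DAG is invariant under rotating all layers
simultaneously. We therefore construct only one path, and obtain the other two
by rotating it. There are no clause gadgets and no permutations to check.

Before going further, we record which ideas are borrowed. From \cite{lm} we
take the use of parallel tracks between which the paths can switch, and of arcs
that no path can use but whose ends must lie on different paths. Graph
colouring was used earlier by Huber et al.~\cite{hims} to show that recognizing
\emph{proper} forest-based networks is NP-complete. In that result the number
of roots is fixed, but the number of leaves is not. Finally, our DAG is a
cyclic cover of a path with a perfect matching added, which is a standard
construction in the theory of voltage graphs \cite{gt}. No knowledge of that
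theory is needed here.

The rest of the paper is organized as follows. Section~\ref{sec:prelim} fixes
terminology and states the standard facts on \textsc{3-Colouring} that we use.
Section~\ref{sec:hardness} proves the main theorem, and then recovers its
consequences for $k$ paths and for forest-based networks. We close with a short
discussion.

\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\dots,p\}$, and $\Z_k$ for the integers modulo $k$. In a DAG,
a \emph{root} is a vertex of indegree $0$ and a \emph{leaf} is a vertex of
outdegree $0$. As in \cite{lm}, a DAG is \emph{binary} if its roots have
outdegree $2$, its leaves have indegree $1$ or $2$, and all other vertices have
total degree $3$. It is \emph{connected} if its underlying undirected graph is.
Paths are always directed, and a path is \emph{induced} if no arc of the DAG
joins two of its vertices that are not consecutive on it. A \emph{partition
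into paths} is a collection of paths that contains each vertex exactly once.

A \emph{binary phylogenetic network} is a binary DAG $N$ with a single root
whose leaves all have indegree $1$. It is \emph{tree-based} if it has a
spanning rooted tree with the same leaves as $N$. It is \emph{forest-based} if
it has a spanning forest of rooted trees, with the same leaves as $N$, such
that every arc outside the forest joins two different trees. By
\cite[Theorem~1]{hms}, $N$ is forest-based if and only if it has a partition
into induced paths that all end at leaves. We use this equivalence only in
Corollary~\ref{cor:network}.

The \textsc{3-Colouring} problem asks whether the vertices of a simple
undirected graph can be given three colours so that adjacent vertices get
different colours. It is NP-complete \cite{gjs}. The ETH asserts that, for some
$\delta>0$, \textsc{3-SAT} on $r$ variables cannot be solved in time
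$O(2^{\delta r})$. If the ETH holds, then \textsc{3-Colouring} cannot be solved
in time $2^{o(p+q)}$ on graphs with $p$ vertices and $q$ edges (see \cite{ipz}
and \cite[Chapter~14]{cygan}). These are the only outside results used in the
proof of the main theorem.

\section{Hardness results}\label{sec:hardness}

We now come to the main theorem of \cite{lm}. The idea is to give each vertex
of a graph its own block of layers, in which any one of the three paths can be
steered onto a designated track. That path is the colour of the vertex.

\begin{theorem}\label{thm:main}
Given a connected binary DAG with three roots and three leaves, deciding
whether it has a partition into three induced paths is NP-complete.

Furthermore, if the ETH holds, then for no constant $c$ can this problem be
solved in time $2^{o(n+m)}n^c$ on inputs with $n$ vertices and $m$ arcs.
\end{theorem}

\begin{proof}
A proposed partition can be checked in polynomial time, so the problem is in
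NP.

For hardness, let $G$ be an instance of \textsc{3-Colouring} with vertex set
$[p]$, where $p\ge1$, and with $q$ edges. Put $T=4p+2q$, and cut $[T]$ into
consecutive intervals $B_1,\dots,B_p$, called \emph{blocks}, with
$|B_v|=4+\deg(v)$. Label the last $\deg(v)$ elements of $B_v$ with the edges
incident to $v$, one edge each. Thus every edge labels two elements of $[T]$,
and at least four elements lie between them. Let $C_v$ be $B_v$ without its
first three elements, so that $C_v$ is nonempty and contains all the labelled
elements of $B_v$.

The DAG $N$ has vertex set $[T]\times\Z_3$, and we call $\{t\}\times\Z_3$ its
\emph{layer}~$t$. For each $a\in\Z_3$, it has the following arcs (see
Figure~\ref{fig:N}):
\begin{itemize}
\item a \emph{straight} arc $(t,a)\to(t+1,a)$ for every $t<T$;
\item a \emph{shift} arc $(t,a)\to(t+1,a+1)$ whenever $t$ is the first or third
element of a block;
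\item a \emph{long} arc $(s,a)\to(t,a)$ whenever $s<t$ have the same label.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.1cm,>=stealth,
    dot/.style={circle,fill,inner sep=1.4pt}]
\draw[line width=6pt,gray!35,line join=round,line cap=round]
  (1,0)--(2,1)--(6,1)--(7,2)--(8,2)--(9,0)--(10,0);
\foreach \i in {1,...,10}{
  \node at (\i,-0.4) {\small $\i$};
  \foreach \a in {0,1,2}{\node[dot] (n\i-\a) at (\i,\a) {};}
}
\foreach \a in {0,1,2}{
  \node at (0.3,\a) {\small $a=\a$};
  \foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9,9/10}{
    \draw[->] (n\i-\a)--(n\j-\a);}
  \draw[->,dashed] (n5-\a) to[bend left=16] (n10-\a);
}
\foreach \i/\j in {1/2,3/4,6/7,8/9}{
  \foreach \a/\b in {0/1,1/2,2/0}{\draw[->] (n\i-\a)--(n\j-\b);}
}
\draw[|-|] (0.8,-0.8)--node[below]{$B_1$}(5.2,-0.8);
\draw[|-|] (5.8,-0.8)--node[below]{$B_2$}(10.2,-0.8);
\end{tikzpicture}
\caption{The DAG $N$ when $G$ is a single edge. This edge labels $5$ and $10$,
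and its long arcs are dashed. Here $C_1=\{4,5\}$ and $C_2=\{9,10\}$. The shaded
path is $P_0$ for the colouring $f(1)=1$, $f(2)=0$.}
\label{fig:N}
\end{figure}

Every arc goes to a later layer, so $N$ is acyclic. The straight arcs form
three paths from layer $1$ to layer $T$ that cover all vertices, and the shift
arcs join these paths to one another. Hence $N$ is connected, its roots form
layer $1$, and its leaves form layer $T$. Each vertex lies on exactly one arc
that is not straight: a shift arc in the first four layers of a block, and a
long arc in the others. So roots and leaves have total degree $2$ and all other
vertices have total degree $3$, that is, $N$ is binary.

We claim that $G$ is 3-colourable if and only if $N$ has a partition into three
induced paths.

\medskip
($\Rightarrow$) Let $f\colon[p]\to\Z_3$ be a proper colouring. A path crossing
the first four layers of a block may take zero, one or two shift arcs, and so
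may reach any vertex of the fourth layer. Hence there is a path $P_0$ that
visits every layer and contains $(t,f(v))$ for all $v\in[p]$ and $t\in C_v$.
For $j\in\Z_3$, obtain $P_j$ from $P_0$ by adding $j$ to every second
coordinate. This operation maps arcs to arcs, so $P_0,P_1,P_2$ are paths, and
they partition each layer.

An arc between non-consecutive vertices of $P_j$ would skip a layer. It would
therefore be a long arc $(s,a)\to(t,a)$, with $s\in C_u$ and $t\in C_v$ for
some edge $uv$. But then $f(u)+j=a=f(v)+j$, which is impossible as $f$ is
proper. So all three paths are induced.

\medskip
($\Leftarrow$) Suppose that three induced paths partition $N$. A path meets a
layer at most once and each layer has three vertices, so every one of the paths
meets every layer. In particular, none of them uses a long arc. No shift arc
leaves a layer of $C_v$, so the vertices $(t,0)$ with $t\in C_v$ all lie on the
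same path. Take this path as the colour of $v$. For each edge $uv$, a long arc
joins a vertex of $C_u\times\{0\}$ to a vertex of $C_v\times\{0\}$. The paths
are induced and do not use this arc, so its ends lie on different paths. Hence
$u$ and $v$ have different colours.

\medskip
This proves the claim, and with it NP-completeness, since $N$ can be built in
polynomial time. Finally, $N$ has $n=12p+6q$ vertices and $m\le 3n/2$ arcs. An
algorithm running in time $2^{o(n+m)}n^c$ would thus solve \textsc{3-Colouring}
in time $2^{o(p+q)}$, contrary to the ETH.
\end{proof}

We next recover the two consequences drawn in \cite{lm}. For the first, it is
enough to change the number of colours.

\begin{corollary}\label{cor:k}
For each fixed $k\ge3$, deciding whether a connected binary DAG has a partition
into at most $k$ induced paths is NP-complete, even if the DAG has exactly $k$
roots and $k$ leaves.
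\end{corollary}

\begin{proof}
Deciding $k$-colourability is NP-complete, as one sees by adding $k-3$
universal vertices to an instance of \textsc{3-Colouring}. In the construction
above, replace $\Z_3$ by $\Z_k$, and begin each block with $2k-2$ unlabelled
elements instead of four. Let shift arcs leave the elements in positions
$1,3,\dots,2k-3$ of each block, and let $C_v$ be $B_v$ without its first $2k-3$
elements. A path can now take any number of shift arcs from $0$ to $k-1$ in
each block. A partition into at most $k$ paths has exactly $k$ paths, because
there are $k$ roots. The proof of Theorem~\ref{thm:main} then applies with $k$
colours and $k$ paths.
\end{proof}

For the second, we follow \cite{lm} in adding a common root and pendant leaves.

\begin{corollary}\label{cor:network}
Recognizing forest-based networks is NP-complete, even among tree-based binary
phylogenetic networks with three leaves.
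\end{corollary}

\begin{proof}
Membership in NP is clear. Take the DAG $N$ from the proof of
Theorem~\ref{thm:main}. Form $N^+$ by adding vertices
$r,r',\ell_0,\ell_1,\ell_2$ and the arcs
\[
r\to r',\qquad r\to(1,0),\qquad r'\to(1,1),\qquad r'\to(1,2),\qquad
(T,a)\to\ell_a\quad(a\in\Z_3).
\]
Then $N^+$ is a binary phylogenetic network with three leaves. It is
tree-based, since the new arcs and the straight arcs form a spanning tree with
leaves $\ell_0,\ell_1,\ell_2$. By the equivalence in Section~\ref{sec:prelim},
it is forest-based if and only if it has a partition into three induced paths.

Three induced paths that partition $N$ all run from layer $1$ to layer $T$. We
extend them to such a partition of $N^+$ by putting $r$ before $(1,0)$, $r'$
before $(1,1)$, and each $\ell_a$ after $(T,a)$. Conversely, given three
induced paths that partition $N^+$, deleting the new vertices only shortens the
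paths at their ends. None of them disappears, since $N$ has three roots, so we
obtain three induced paths that partition $N$. Thus $N^+$ is forest-based if
and only if $G$ is 3-colourable.
\end{proof}

\section{Discussion}

We have seen that partitioning a binary DAG into $k$ induced paths can express
$k$-colouring directly, with one path for each colour. This suggests a reason
why hardness begins at three paths. For $k=2$ our construction only tests
whether $G$ is bipartite, in agreement with the polynomial-time algorithm of
\cite{lm} for two paths in binary DAGs.

We end with two questions from \cite{lm} that our reduction does not answer.
\begin{itemize}
\item Is partitioning into two induced paths NP-complete when the DAG need not
be binary? A reduction would have to encode something harder than
2-colourability.
\item Can forest-based networks be recognized efficiently among tree-sibling or
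reticulation-visible networks? The reticulations created by our shift arcs have
only reticulations as siblings, and none of them lies on every path from the
root to some leaf. A hardness proof for these classes would therefore need a
different way of switching paths.
\end{itemize}

\end{document}
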